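\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}

\begin{document}
\title[Interlaced rings of peaks]{Interlaced rings of peaks for strongly competitive cubic Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The autonomous cubic Schr\"odinger system with two components has infinitely many non-radial positive solutions in $\R^2$ and $\R^3$ whenever the repulsion is strong enough, for arbitrary frequencies and self-interactions. In the plane, with equal frequencies, it is enough that the repulsion exceeds an explicit constant.
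\end{abstract}
\maketitle

\section{Introduction}

This paper deals with positive solutions $(u_1,u_2)\in H^1(\R^n)\times H^1(\R^n)$ of
\begin{equation}\label{S}
\left\{\begin{aligned}
-\Delta u_1+\lambda_1u_1&=\mu_1u_1^3+\beta u_1u_2^2\\
-\Delta u_2+\lambda_2u_2&=\mu_2u_2^3+\beta u_1^2u_2
\end{aligned}\right.\qquad\hbox{in }\R^n,\quad n=2,3,
\end{equation}
where $\lambda_i,\mu_i>0$. The system describes standing waves of a binary Bose--Einstein condensate with no trap. The two species attract each other if $\beta>0$ and compete if $\beta<0$.

The building block is the positive radial solution $U\in H^1(\R^n)$ of $-\Delta U+U=U^3$. It is unique and decreasing, the kernel of $-\Delta+1-3U^2$ in $H^1(\R^n)$ is spanned by the partial derivatives of $U$, and
\begin{equation}\label{decay}
r^{\frac{n-1}2}e^rU(r)\to\fu>0,\qquad U'(r)/U(r)\to-1\qquad\hbox{as }r\to\infty
\end{equation}
(see \cite{GNN,K,NT}). We write $U_i(x):=\sqrt{\lambda_i/\mu_i}\,U(\sqrt{\lambda_i}\,x)$.

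We first review what is known on symmetry. If $\beta>0$, positive solutions are radial up to translation \cite{BS}. If $\beta<0$, many radial solutions have been found \cite{BDW,TV,WW2}, but non-radial ones are harder to obtain. Lin \& Wei \cite{LW} built some for small $|\beta|$, with one component at the centre of a polygon and the other at its vertices. Wei \& Weth \cite{WW1} obtained infinitely many when $\lambda_i=\mu_i=1$ and $\beta\le-1$. They minimize the energy among symmetric pairs in which $u_2$ is a congruent copy of $u_1$, so they need the two equations to be interchangeable. Recently Esposito, Figueroa, Pistoia \& Vaira \cite{EFPV} constructed infinitely many non-radial positive solutions for a class of strongly competitive systems which does not contain \eqref{S}. In \cite[Remark 1.2]{EFPV} they list the strongly competitive Bose--Einstein system as an open case.

More is known in the presence of external potentials. Following Wei \& Yan \cite{WY}, one can place many peaks on a large circle and let the potential hold them in place. For systems this was done by Peng \& Wang \cite{PW}, Pistoia \& Vaira \cite{PV}, Li, Wei \& Wu \cite{LWW} and, without symmetry, by He, Liu, Wang \& Wu \cite{HLWW}.

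For the autonomous system we are led to two questions.
\begin{itemize}
\item[(Q1)] Does \eqref{S} have non-radial positive solutions in the strongly competitive regime for arbitrary $\lambda_i,\mu_i$? Are there infinitely many for a fixed $\beta$?
\item[(Q2)] When $\lambda_i=\mu_i=1$, is the condition $\beta\le-1$ of \cite{WW1} necessary in order to have infinitely many?
\end{itemize}

Let $G_k$ be the group generated by the rotation of angle $2\pi/k$ in the $(x_1,x_2)$-plane and the reflections $x_m\mapsto-x_m$, $2\le m\le n$. In that plane let $\e_1:=(1,0)$ and $\e_2:=(\cos\frac\pi k,\sin\frac\pi k)$. We look for $G_k$-invariant solutions of the form
\begin{equation}\label{form}
u_i=\sum_{\xi\in X_i}U_i(\cdot-\xi)+\phi_i,\qquad X_i:=G_k(\rho_i\e_i),\quad i=1,2.
\end{equation}
Thus each component has $k$ peaks, and the two polygons are interlaced. Our main result answers both parts of (Q1) affirmatively.

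\begin{theorem}\label{main}
Let $n=2,3$ and $\lambda_1,\lambda_2,\mu_1,\mu_2>0$. There exist $\beta_0,k_0,c,C>0$ such that, for every $\beta\le-\beta_0$ and every integer $k\ge k_0$, the system \eqref{S} has a positive solution of the form \eqref{form} with
$$\rho_i\ge ck\ln|\beta|,\qquad|\rho_1-\rho_2|\le C\rho_1/k,\qquad\|\phi_i\|_\infty\le C|\beta|^{-19}.$$
Its energy is at least $ck$. In particular, for each $\beta\le-\beta_0$ there are infinitely many pairwise non-congruent, non-radial positive solutions.
\end{theorem}

The starting point is the idea of \cite{PV}: if the species alternate along a circle, the force between different species can dominate the attraction within each species, and can then determine the radius. In \cite{PV} this happens with three or more components, the force is balanced by a potential, and $|\beta|$ has to be small in order to control the correction of the ansatz. Here there are two components and no potential, and we balance the two forces against each other. Repulsion wins when neighbouring peaks are at distance $20\ln|\beta|$ (in suitable units), while attraction wins when they are very far apart.

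Two difficulties arise. First, for large $|\beta|$ the correction $\phi_i$ is not small compared with the tail it corrects, because each peak expels the other component from a ball of radius of order $\ln|\beta|$. We do not expand this correction. We use instead that the coupling term has a sign and that its local mass is bounded independently of $\beta$, see \eqref{mass}. Second, no symmetry forces $\rho_1=\rho_2$, and the two polygons tend to push each other apart. We therefore look for a saddle point of a function of two radii.

In the plane, with equal frequencies, the two forces have exactly the same order at large distance. (The special role of two components in the plane was observed in \cite{LWW} for systems with potentials.) This leads to an explicit range of couplings.

\begin{theorem}\label{main2}
Let $n=2$, $\lambda_1=\lambda_2$ and
$$\beta<-\beta_*,\qquad\beta_*:=\frac{2(\mu_1+\mu_2)}{\pi\fu^2}.$$
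For every large $k$ the system \eqref{S} has a non-radial positive solution of the form \eqref{form}. Moreover $\rho_i\ge ck^3$, and as $k\to\infty$ we have $\|\phi_i\|_\infty\to0$ while the energy diverges.
\end{theorem}

If $\mu_1=\mu_2=1$ then $\beta_*\le8/\pi^2<1$ (Remark \ref{const}), so in the plane the answer to (Q2) is negative. We do not know whether $\beta_*$ is optimal. Outside the setting of Theorem \ref{main2} we make no claim for $-\beta_0<\beta<0$.

Theorem \ref{main} is proved in Section \ref{s2} and Theorem \ref{main2} in Section \ref{s3}. Appendix \ref{A} collects estimates on sums of peaks, and Appendix \ref{B} is devoted to the linear theory.

\medskip
{\em Notation.} We always have $\{i,j\}=\{1,2\}$. The positive constants $c,C$ depend only on $n,\lambda_i,\mu_i$; in Section \ref{s3} they may also depend on $\beta$. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Proof of Theorem \ref{main}}\label{s2}

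\subsection{The ansatz}
After rescaling and relabelling we may assume $\lambda_i=a_i^2$, with $a_1=1$ and $a_2=a\ge1$. Set $\Lambda:=-\beta$, and let $\Gamma_i$ be the Green function of $-\Delta+a_i^2$. By \eqref{decay},
\begin{equation}\label{U}
U_i(r)\asymp(1+r)^{-\frac{n-1}2}e^{-a_ir},\qquad|U_i'|\le CU_i,\qquad-U_i'(r)\ge cU_i(r)\ \hbox{ for }r\ge1 .
\end{equation}
Put $\alpha:=\pi/k$, $\xi_i:=\rho_i\e_i$ and $\ell_i:=\rho_i\sin\alpha$. As coordinates for $\rho=(\rho_1,\rho_2)$ we use
$$\ell:=\ell_1,\qquad t:=\frac{\rho_2-\rho_1}{\ell}=\frac1{\sin\alpha}\Big(\frac{\rho_2}{\rho_1}-1\Big).$$
Throughout the paper we assume
\begin{equation}\label{adm}
\alpha\le\tfrac1{40},\qquad|t|\le\tfrac1{10},\qquad\ell\ge\ell_*,\qquad0<\Lambda\le e^{\ell/20},
\end{equation}
where $\ell_*$ is a large constant. Unless stated otherwise, $o(1)$ refers to $\ell\to\infty$, uniformly under \eqref{adm}.

Consecutive points of $X_i$ are at distance $2\ell_i$, and $\ell_2=(1+t\sin\alpha)\ell$. Each point of $X_i$ has two nearest points in $X_j$, at distance
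$$d:=\ell\sqrt{1+\big(t+\tan\tfrac\alpha2\big)^2}\in[\ell,1.01\,\ell].$$
The other points of $X_j$ are at distance larger than $2.5\,d$. Hence the functions $\sigma_i:=\operatorname{dist}(\cdot,X_i)$ satisfy $\sigma_1+\sigma_2\ge d$. We set
$$U_{i,\xi}:=U_i(\cdot-\xi),\qquad W_i:=\sum_{\xi\in X_i}U_{i,\xi},\qquad V_i:=U_{i,\xi_i},\qquad Y_i:=\partial_{\rho_i}V_i=-\e_i\cdot\nabla V_i .$$

\subsection{The finite dimensional reduction}
Fix a nontrivial radial function $\chi\in C_c^\infty(B_1(0))$ with $\chi\ge0$, and let
$$Z_i:=-\sum_{\xi\in X_i}\chi(\cdot-\xi)\,\frac\xi{|\xi|}\cdot\nabla U_{i,\xi},\qquad\gamma_i:=\int\chi\,(\partial_{x_1}U_i)^2>0 .$$
We first find $u_i=W_i+\phi_i$ and $\fc_i\in\R$ such that
\begin{equation}\label{int}
-\Delta u_i+a_i^2u_i-\mu_iu_i^3+\Lambda u_j^2u_i=\fc_iZ_i,\qquad\int Z_i\phi_i=0,\qquad i=1,2.
\end{equation}
Afterwards we choose $\rho$ so that $\fc_1=\fc_2=0$. The equation in \eqref{int} reads $\mathcal L_i\phi_i=\mathcal E_i+\mathcal N_i(\phi)+\fc_iZ_i$, where
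\begin{align*}
\mathcal L_i&:=-\Delta+a_i^2-3\mu_iW_i^2+\Lambda W_j^2,\\
\mathcal E_i&:=\mu_i\Big(W_i^3-\sum_{\xi\in X_i}U_{i,\xi}^3\Big)-\Lambda W_j^2W_i,\\
\mathcal N_i(\phi)&:=\mu_i(3W_i\phi_i^2+\phi_i^3)-\Lambda(2W_j\phi_j+\phi_j^2)(W_i+\phi_i).
\end{align*}

\subsection{The weighted norm and the linear theory}
Let $\mathscr C$ be the space of continuous $G_k$-invariant functions vanishing at infinity. We need $\phi_i$ to be particularly small near its own peaks, so we use a weight that grows away from them:
$$\omega_i:=\exp\big(\tfrac12\min\{\sigma_i,\ell\}\big),\qquad\|f\|_{*,i}:=\sup|f|/\omega_i .$$
Note that $\|f\|_{*,i}\le\|f\|_\infty\le e^{\ell/2}\|f\|_{*,i}$, and that $W_i\omega_i^2\le C$ by \eqref{A1}. The next result is proved in Appendix \ref{B}.

\begin{proposition}\label{lin}
For every $f\in\mathscr C$ there is a unique pair $(\phi,\fc)\in\mathscr C\times\R$ such that $\mathcal L_i\phi=f+\fc Z_i$ and $\int Z_i\phi=0$. Moreover $\|\phi\|_{*,i}+|\fc|\le C\|f\|_{*,i}$.
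\end{proposition}

\subsection{The size of the error}
\begin{lemma}\label{err}
We have $\|\mathcal E_i\|_{*,i}\le Ce^{-1.45\ell}$.
\end{lemma}
\begin{proof}
The first term of $\mathcal E_i$ is $O(e^{-1.9\ell})$ by \eqref{A3} and \eqref{A4}. If $\sigma_i\le\ell$, then \eqref{A1} gives $W_j^2W_i/\omega_i\le Ce^{-\frac32(\sigma_i+\sigma_j)}\le Ce^{-\frac32\ell}$. If $\sigma_i\ge\ell$, the same bound follows from $W_i\le Ce^{-\ell}$ and $\omega_i=e^{\ell/2}$. Finally $\Lambda\le e^{0.05\ell}$.
\end{proof}

\subsection{The intermediate problem}
\begin{proposition}\label{red}
Problem \eqref{int} has a solution such that
\begin{equation}\label{size}
\|\phi_i\|_{*,i}+|\fc_i|\le Ce^{-1.45\ell},\qquad\|\phi_i\|_\infty\le Ce^{-0.95\ell},
\end{equation}
and $\rho\mapsto\phi_i\in H^2(\R^n)$ is of class $C^1$. With $m_i:=\Lambda u_j^2u_i$ we have
\begin{gather}
0<u_i\le2W_i,\qquad u_i=\big(1+O(e^{-0.95\ell})\big)W_i-\Gamma_i*m_i,\label{rep}\\
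\int_{B_1(y)}m_i\le CW_i(y)\quad\hbox{for all }y\in\R^n.\label{mass}
\end{gather}
\end{proposition}
\begin{proof}
Consider the ball $\max_i\|\phi_i\|_{*,i}\le Me^{-1.45\ell}$ of $\mathscr C\times\mathscr C$. There $\|\phi_i\|_\infty\le Me^{-0.95\ell}$, and $W_1W_2\le Ce^{-\ell}$ by \eqref{A2}. So $\mathcal N$ has Lipschitz constant at most $CMe^{-0.9\ell}$ in the sup norm, and at most $CMe^{-0.4\ell}$ in the weighted norms. For a large fixed $M$, Proposition \ref{lin} and Lemma \ref{err} give a unique fixed point in the ball, lying in its interior. This proves \eqref{size}.

Choose $R\ge1$ such that $\mu_iu_i^2\le a_i^2/10$ on $\{\sigma_i\ge R\}$. On $\{\sigma_i\le R\}$ we have $u_i>0$ by \eqref{size}. Elsewhere $\Delta u_i=pu_i$ with $p\ge0.9a_i^2$, so the maximum principle gives
$$0<u_i\le C\sum_{\xi\in X_i}e^{-0.9a_i|x-\xi|}.$$
Let $S_i:=\sum_{\xi\in X_i}e^{-1.5a_i|x-\xi|}$. Then $u_i^2+W_i^2\le CS_i$ by \eqref{A1}. With $P_i$ as in Appendix \ref{A}, we also have $P_i\le P_i^{1/2}W_i\le Ce^{-0.95\ell}W_i$. Hence, by \eqref{A4},
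$$\Big|u_i^3-\sum_\xi U_{i,\xi}^3\Big|+|\fc_iZ_i|\le Ce^{-0.95\ell}S_i .$$
Since $W_i=\mu_i\Gamma_i*\sum_\xi U_{i,\xi}^3$ and $\Gamma_i*S_i\le CW_i$, we obtain \eqref{rep}. To get \eqref{mass}, multiply \eqref{int} by a cut-off function equal to $1$ on $B_1(y)$ and supported in $B_2(y)$. Move the Laplacian onto the cut-off, and use $m_i\ge0$ and $u_i+|Z_i|\le CW_i(y)$ on $B_2(y)$.

The exponential decay gives $\phi_i\in H^2\subset C_0$. In the space of invariant $H^2$ functions, the linearization of \eqref{int} with respect to $(\phi,\fc)$ is Fredholm of index zero. It is injective by Proposition \ref{lin} and the Lipschitz bound on $\mathcal N$. The implicit function theorem and the uniqueness in the ball yield the $C^1$ dependence.
\end{proof}

\subsection{The reduced problem}
Let $\|u\|_i^2:=\int(|\nabla u|^2+a_i^2u^2)$ and $J_i(u):=\frac12\|u\|_i^2-\frac{\mu_i}4\int u^4$. With $u_i$ given by Proposition \ref{red}, define
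$$F(\rho):=\frac1k\Big(J_1(u_1)+J_2(u_2)+\frac\Lambda2\int u_1^2u_2^2\Big)-J_1(U_1)-J_2(U_2).$$
The attraction and the repulsion are measured by
$$T_i:=\frac{\mu_i}2\sum_{\xi\in X_i\setminus\{\xi_i\}}\int V_i^3U_{i,\xi}\asymp U_i(2\ell_i),\qquad\mathcal R_i:=\int m_iY_i .$$

\begin{lemma}\label{exp}
\begin{itemize}
\item[(i)] $\partial_{\rho_i}F=(\gamma_i+o(1))\fc_i$. In particular, critical points of $F$ give positive solutions of \eqref{S}.
\item[(ii)] $F=-T_1-T_2+Q+O(e^{-2.8\ell})$, where
$$\frac\Lambda{2k}\int u_1^2u_2^2\le Q\le\frac{C\Lambda}k\int W_1^2W_2^2+Ce^{-2.8\ell}.$$
\item[(iii)] $(\gamma_i+o(1))\fc_i\ge\mathcal R_i-Ce^{-2.8\ell}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The functions $W_j$ and $Z_j$ do not depend on $\rho_i$. Differentiating the orthogonality conditions in \eqref{int}, we find
$$k\,\partial_{\rho_i}F=\fc_i\Big(\int Z_i\partial_{\rho_i}W_i-\int\phi_i\partial_{\rho_i}Z_i\Big)=k(\gamma_i+o(1))\fc_i .$$

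(ii) We omit the index $i$. By \eqref{rep} we have $|\phi|\le W$. By \eqref{size}, \eqref{A3}, \eqref{A4} and $W\omega^2\le C$,
\begin{equation}\label{small}
\int\Big(W^3-\sum_\xi U_\xi^3\Big)|\phi|+\int W^2\phi^2\le Cke^{-2.8\ell}.
\end{equation}
Therefore $J_i(u)=J_i(W)+\frac12\|\phi\|_i^2+O(ke^{-2.8\ell})$. Next,
$$W^4=\sum_\xi U_\xi^4+4\sum_{\xi\ne\xi'}U_\xi^3U_{\xi'}+O(P^2),$$
so $J_i(W)=k\big(J_i(U_i)-T_i+O(e^{-3.8\ell})\big)$. The expansion follows with
$$2kQ:=\|\phi_1\|_1^2+\|\phi_2\|_2^2+\Lambda\int u_1^2u_2^2 .$$
Testing \eqref{int} with $\phi$ gives $\|\phi\|_i^2=\mu\int(u^3-\sum_\xi U_\xi^3)\phi-\int m\phi$. The upper bound on $Q$ then follows from \eqref{small} and \eqref{rep}.

(iii) Test \eqref{int} with $Y$, which solves $-\Delta Y+a_i^2Y=3\mu V^2Y$:
$$\fc\int ZY=-\mu\int\Big(W^3-\sum_\xi U_\xi^3\Big)Y-\mu\int(u^3-W^3-3V^2\phi)Y+\mathcal R_i .$$
Here $\int ZY=\gamma_i+o(1)$. Put $\widetilde W:=W-V$. The second integral on the right is bounded by
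$$C\int(V\widetilde W|\phi|+VW\phi^2)\le Ce^{-2.8\ell}.$$
In the first one, $W^3-\sum_\xi U_\xi^3=3V^2\widetilde W+O(\widetilde WP)$, and the remainder contributes $O(e^{-3.8\ell})$. The convolution $\Psi:=\mu U_i^3*U_i$ is radial and non-increasing, so
$$-3\mu\int V^2\widetilde WY=-\sum_{\xi\in X_i\setminus\{\xi_i\}}\Psi'(|\xi_i-\xi|)\,\frac{(\xi_i-\xi)\cdot\e_i}{|\xi_i-\xi|}\ge0.\qedhere$$
\end{proof}

At large distance the attraction prevails, whatever the size of $\Lambda$.

\begin{lemma}\label{far}
Fix $k$ and $\Lambda$. Then $F\to0$ as $\ell\to\infty$, and $F<0$ for large $\ell$, uniformly in $|t|\le1/10$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $\int W_1^2W_2^2$ is at most $k^4$ times the largest of the integrals $\int U_{1,\xi}^2U_{2,\eta}^2$ with $\xi\in X_1$, $\eta\in X_2$.

If $a>1$, these integrals are bounded by $CU_1(d)^2\le C\ell^{1-n}e^{-2\ell}=o(T_1)$. If $a=1$, they are bounded by $Cd^ne^{-2d}$. This is $o(T_1+T_2)$, because
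$$d\ge2\min_i\rho_i\,\sin\tfrac\alpha2=\frac{\min_i\ell_i}{\cos(\alpha/2)}.$$
In both cases Lemma \ref{exp}(ii) gives $F=-(1+o(1))(T_1+T_2)$.
\end{proof}

We call $i$ the {\em inner index} if $\rho_i<\rho_j$. The next lemma is a mountain pass argument in the form of Wa\.zewski's principle.

\begin{lemma}\label{crit}
Let $0<\delta\le1/20$, and suppose that \eqref{adm} holds in $\mathcal D:=\{\ell\ge\ell_0,\ |t|\le2\delta\}$. Assume that in $\mathcal D$:
\begin{itemize}
\item[(a)] $F>0$ when $\ell=\ell_0$;
\item[(b)] $\partial_{\rho_i}F>0$ when $|t|\ge\delta$ and $i$ is the inner index.
\end{itemize}
Then $F$ has a critical point in $\mathcal D$.
\end{lemma}
\begin{proof}
By Lemma \ref{far} there is a segment $\Sigma=\{\ell=L,\ |t|\le\delta\}$ on which $F\le-\kappa<0$. The set $K:=\{F\le-\kappa,\ |t|\le\delta\}$ is compact, and by (a) it lies in the interior of $\mathcal D$.

Suppose that $K$ contains no critical point. By (b) and a partition of unity, there is a smooth vector field $\zeta$, compactly supported in the interior of $\mathcal D$, with two properties:
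\begin{itemize}
\item $dF(\zeta)\le0$ everywhere, and $dF(\zeta)\le-1$ on $K$;
\item on $\{|t|\ge\delta\}$, $\zeta$ is a non-negative multiple of $-\partial_{\rho_i}$, where $i$ is the inner index.
\end{itemize}
Decreasing the inner radius increases $|t|$. So the sets $\{t\ge\delta\}$ and $\{t\le-\delta\}$ are forward invariant under the flow of $\zeta$. At any time $\tau>0$ the image of $\Sigma$ therefore still joins these two sets, and it contains a point with $t=0$. The orbit leading to that point has stayed in $K$ during $[0,\tau]$, so $\min_KF\le-\tau$. This is absurd for large $\tau$.
\end{proof}

We record some elementary geometry. If $\alpha\le\delta/4$ and $|t|\le2\delta$, then
\begin{equation}\label{geo}
d\le(1+3\delta^2)\ell,\qquad\ell_2\ge(1-\delta^2/2)\ell .
\end{equation}
Suppose moreover that $|t|\ge\delta$, and let $i$ be the inner index. Let $\eta^\pm$ be the two points of $X_j$ nearest to $\xi_i$, one of which is $\xi_j$. They lie in the half-space $H^+:=\{(x-\xi_i)\cdot\e_i>0\}$, where $Y_i>0$. More precisely,
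\begin{equation}\label{theta}
\sin\theta:=\frac{(\eta^\pm-\xi_i)\cdot\e_i}d=\frac{|t|\ell-\ell_j\tan(\alpha/2)}d\in\Big[\frac\delta2,2\delta\Big].
\end{equation}

\subsection{The interspecies force for strong coupling}
For the rest of this section we take
$$\delta:=\frac1{20\sqrt a},\qquad\alpha\le\frac\delta4,\qquad\ell_0:=20\ln\Lambda,\qquad\rho\in\mathcal D,$$
and $\Lambda$ is large, independently of $k$ and $\rho$. Then \eqref{adm} holds. We set
$$h:=\frac{\ln\Lambda}{2a},\qquad E:=U_1(d)^2,\qquad q:=1-\frac{\delta^2}8,\qquad\epsilon:=\frac{1-q}{2a}.$$
Thus $e^{2h}=\Lambda^{1/a}$ and $h\le\ell/40$. The number $h$ is roughly the radius of the ball from which a peak of $u_2$ expels $u_1$. We will often use that $U_1(d-s)\asymp e^sU_1(d)$ for $0\le s\le d/2$.

\begin{lemma}\label{low}
Let $B$ be the unit ball centred at the point of the segment $[\xi_2,\xi_1]$ at distance $(1+\epsilon)h$ from $\xi_2$. On $B$ we have
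$$u_1\ge\tfrac12V_1,\qquad u_2\ge\tfrac12V_2,\qquad\Lambda V_1^2V_2^2\ge E\Lambda^{\frac1a-\epsilon}.$$
\end{lemma}
\begin{proof}
On $B$ we have $V_1\asymp U_1(d)e^{(1+\epsilon)h}$ and $\Lambda V_2^2\asymp h^{1-n}\Lambda^{-\epsilon}$. This gives the last inequality. The second one follows from $\|\phi_2\|_\infty\le C\Lambda^{-19}$.

For the first one, by \eqref{rep} it suffices to show that $\Gamma_1*m_1(x)$ is small compared with $W_1(x)$ for $x\in B$. We split the convolution into three parts.
\begin{itemize}
\item {\em The set $\Omega:=\{\sigma_2\le(1+\epsilon/2)h\}$.} Here $\sigma_1\ge d-(1+\epsilon/2)h$, so $W_1\le Ce^{-\epsilon h/2}W_1(x)$. Also $\operatorname{dist}(x,\Omega)\ge3$. Covering $\Omega$ by unit balls and using \eqref{mass}, we get a contribution of at most $Ce^{-\epsilon h/2}W_1(x)$.
\item {\em The set $B_{2d}(x)\setminus\Omega$.} By \eqref{U} and the decay of $\Gamma_1$,
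$$\Gamma_1(x-y)W_1(y)\le C(1+|x-y|^{-1})W_1(x).$$
Moreover $m_1\le8\Lambda W_2^2W_1\le C\Lambda e^{-2a\sigma_2}W_1$ on this set, and only a bounded number of points of $X_2$ are involved. The contribution is at most $Ch^n\Lambda^{-\epsilon/2}W_1(x)$.
\item {\em The remaining set.} Since $m_1\le C$ by \eqref{A2}, the contribution is $O(e^{-1.9d})$. This is negligible with respect to $U_1(d)\le W_1(x)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{force}
If $|t|\ge\delta$ and $i$ is the inner index, then $\mathcal R_i\ge E$.
\end{lemma}
\begin{proof}
The integrand $m_iY_i$ is positive on $H^+$. By \eqref{U} and \eqref{theta}, $B\subset H^+$ and $Y_i\ge cV_i$ on $B$. Lemma \ref{low} then gives
\begin{equation}\label{plus}
\int_{H^+}m_iY_i\ge cE\Lambda^{\frac1a-\epsilon}.
\end{equation}

Now let $y\notin H^+$, and put $s:=|y-\xi_i|$ and $M(y):=\int_{B_1(y)}m_iV_i$. Projecting onto the directions of $\eta^\pm-\xi_i$, we get $|y-\eta^\pm|\ge d-s\cos\theta\ge d-qs$. The other points of $X_j$ are at distance at least $2.5d-s$ from $y$. Hence
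\begin{equation}\label{gain}
\sigma_j(y)\ge d-qs .
\end{equation}

{\em The case $s\le d/2$.} Here $W_i\le CV_i$ on $B_1(y)$. We claim that
$$M(y)\le CW_j(y)^2\min\{1,\Lambda e^{-2a_is}\}.$$
The bound with $\Lambda e^{-2a_is}$ follows from \eqref{rep}. If $\Lambda e^{-2a_is}\ge1$, then $V_i\ge c\Lambda^{-1}$ on $B_1(y)$, so $V_i\le2u_i$ there by \eqref{size}. Thus $m_iV_i\le2m_ju_j$, and the claim follows from \eqref{mass} and \eqref{rep}.

By \eqref{gain} and \eqref{A1}, $W_j(y)^2\le CEe^{2qs}e^{-(a_j-1)d}$. If $i=2$, we use $\Lambda e^{-2as}=e^{2a(h-s)}$. If $i=1$, we use $\Lambda e^{-(a-1)d}\le\Lambda^{2-a}\le e^{2h}$. In both cases
\begin{equation}\label{M1}
M(y)\le CEe^{2qs}\min\{1,e^{2h-2s}\}.
\end{equation}

{\em The case $s\ge d/2$.} If $i=1$, then \eqref{mass} and \eqref{rep} give
$$\int_{B_1(y)}m_1\le CW_1(y)\min\{1,\Lambda W_2(y)^2\}\le Ce^{2h}W_1(y)W_2(y)^{2/a}.$$
If $i=2$, we use $m_2\le8\Lambda W_1^2W_2$ and $\Lambda V_2(y)\le Ce^{2h-s}$; the latter holds because $s\ge\ln\Lambda$. In both cases \eqref{A1}, \eqref{gain} and $\sigma_1+\sigma_2\ge d$ yield
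\begin{equation}\label{M2}
M(y)\le C(1+s)^3e^{2h}e^{-\sigma_i-2\sigma_j-s}\le C(1+s)^3e^{2h}e^{-2d-(1-q)s}.
\end{equation}

Finally, sum \eqref{M1} and \eqref{M2} over a maximal $1$-separated subset of $\R^n\setminus H^+$. Since $|Y_i|\le CV_i$ and $d\ge8h$,
$$\int_{\R^n\setminus H^+}m_i|Y_i|\le CEh^ne^{2qh}+CEe^{2h}e^{-(1-q)d/4}\le CEh^n\Lambda^{\frac1a-2\epsilon}.$$
For large $\Lambda$ this is negligible with respect to \eqref{plus}. Since $\epsilon<1/a$, the lemma follows.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}
Let $k\ge k_0:=80\pi\sqrt a$, which is the condition $\alpha\le\delta/4$. We check the assumptions of Lemma \ref{crit}. Since $E\ge ce^{-2.1\ell}$, the terms $O(e^{-2.8\ell})$ are negligible with respect to $E$. Thus (b) follows from Lemma \ref{force} and Lemma \ref{exp}(i),(iii).

Let $\ell=\ell_0$. The $k$ rotated copies of $B$ are disjoint, so Lemma \ref{low} and \eqref{geo} give
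$$Q\ge cE\Lambda^{\frac1{2a}}\ge c\,\ell^{-2}e^{-2\ell-6\delta^2\ell}\Lambda^{\frac1{2a}},\qquad T_1+T_2\le Ce^{-2\ell+\delta^2\ell}.$$
As $e^{7\delta^2\ell_0}=\Lambda^{0.35/a}$, Lemma \ref{exp}(ii) shows that (a) holds for large $\Lambda$.

All the requirements on $\Lambda$ are independent of $k$. Hence there is $\beta_0$ such that $F$ has a critical point in $\mathcal D$ for all $\Lambda\ge\beta_0$ and $k\ge k_0$. It gives a positive solution of \eqref{S}, and the stated bounds follow from the definition of $\mathcal D$ and from \eqref{size}.

The set $\{u_i>U_i(0)/2\}$ contains $X_i$ and lies within a bounded distance from $X_i$, so $u_i$ is not radial about any point. By Lemma \ref{exp}(ii), the energy is at least $\frac k2(J_1(U_1)+J_2(U_2))$. \qed

\section{Proof of Theorem \ref{main2}}\label{s3}

Now $n=2$, $a=1$, $U_i=U/\sqrt{\mu_i}$, and $\Lambda>\beta_*$ is fixed. Choose $\tau>0$ with $\Lambda e^{-7\tau^2}>\beta_*$, and set
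$$\delta:=4\alpha,\qquad\ell_0:=\tau^2/\delta^2,\qquad E:=U(d)^2\asymp d^{-1}e^{-2d}.$$
For large $k$, \eqref{adm} holds in $\mathcal D$. In this section $o(1)$ refers to $k\to\infty$, uniformly in $\mathcal D$. By \eqref{A2} we have $m_i\le CU(d)$, so \eqref{rep} gives
\begin{equation}\label{pt}
|u_i-W_i|\le Ce^{-0.95\ell}W_i+CU(d).
\end{equation}
We verify the two assumptions of Lemma \ref{crit}.

\begin{lemma}\label{l31}
If $k$ is large, then $F>0$ when $\ell=\ell_0$.
\end{lemma}
\begin{proof}
From $U=\Gamma_1*U^3$ and $\Gamma_1(r)=(1+o_r(1))(8\pi r)^{-1/2}e^{-r}$ as $r\to\infty$, we get
\begin{equation}\label{uu}
\int U^3e^{x_1}dx=\sqrt{8\pi}\,\fu .
\end{equation}
Only the two neighbours of $\xi_i$ contribute to $T_i$ at leading order. Hence
$$T_i=(1+o(1))\frac{\sqrt{8\pi}\,\fu}{\mu_i}U(2\ell_i)=(1+o(1))\frac{2\sqrt\pi\,\fu^2}{\mu_i}\,\ell_i^{-1/2}e^{-2\ell_i}.$$

Take coordinates $(z,y)$ in which $\xi_1=(0,0)$ and $\xi_2=(d,0)$. For a small fixed $\nu>0$, let $\Pi:=\{\nu d<z<(1-\nu)d,\ |y|<d^{2/3}\}$. On $\Pi$ we have $u_i\ge(1-o(1))V_i$ by \eqref{pt}, and
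$$V_1^2V_2^2=(1+o(1))\frac{\fu^4}{\mu_1\mu_2}\,\frac{e^{-2d}}{z(d-z)}\exp\Big(-\frac{y^2d}{z(d-z)}\Big).$$
Therefore
\begin{equation}\label{lap}
\int_\Pi V_1^2V_2^2=(1+o(1))\frac{\sqrt\pi\,\fu^4}{\mu_1\mu_2}\,d^{-1/2}e^{-2d}\int_\nu^{1-\nu}\frac{dz}{\sqrt{z(1-z)}} .
\end{equation}
The last integral tends to $\pi$ as $\nu\to0$, and $\Pi$ has $2k$ disjoint images under $G_k$. By \eqref{geo} and $\delta^2\ell_0=\tau^2$,
$$\liminf_{k\to\infty}\frac Q{T_1+T_2}\ge e^{-7\tau^2}\,\frac{\pi\fu^2\Lambda}{2(\mu_1+\mu_2)}>1 .$$
We conclude by Lemma \ref{exp}(ii).
\end{proof}

\begin{lemma}\label{l32}
If $k$ is large, $|t|\ge\delta$ and $i$ is the inner index, then $\mathcal R_i\ge cE$.
\end{lemma}
\begin{proof}
Write $V=V_i$, $Y=Y_i$, $U^\pm:=U_{j,\eta^\pm}$ and $s:=|x-\xi_i|$. We decompose
$$u_j^2u_i=\big((U^+)^2+(U^-)^2\big)V+D_1+D_2,$$
where
$$D_1:=\big(u_j^2-(U^+)^2-(U^-)^2\big)V,\qquad D_2:=u_j^2(u_i-V).$$

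\noindent$\bullet$ {\em The main term.} Let $\Xi:=U_1^2*U_2^2$, a radial function. Then
$$\int\big((U^+)^2+(U^-)^2\big)VY=-\Xi'(d)\sin\theta .$$
With $\mathbf v:=(d,0)$, a reflection gives
$$-\Xi'(d)=2\int_{\{x_1>0\}}\big(U_j^2(x-\mathbf v)-U_j^2(x+\mathbf v)\big)\,U_i|\partial_{x_1}U_i|\,dx .$$
The integrand is non-negative. Restricting to $\Pi$ with $\nu=1/4$ and using \eqref{lap}, we find $-\Xi'(d)\ge cd^{1/2}E$. By \eqref{theta}, $\sin\theta\ge\frac\tau2\ell^{-1/2}$. So the main term is at least $cE$, and it remains to show that $\int D_1Y$ and $\int D_2Y$ are $o(E)$.

\smallskip
\noindent$\bullet$ {\em Negligible terms.} The first term on the right of \eqref{pt} contributes to these integrals at most
$$Ce^{-0.95\ell}\int W_j^2W_iV\le Ce^{-2.8\ell}.$$
Moreover $0\le W_j-U^+-U^-\le C\min\{1,e^{s-2.5d}\}\le Ce^{0.9(s-2.5d)}$. Since $|Y|\le Ce^{-s}$, the other peaks of $W_j$ contribute $O(e^{-2.25d})$. Both quantities are $o(E)$, and we omit these terms from the pointwise bounds below.

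\smallskip
\noindent$\bullet$ {\em The term $D_1$.} By convexity, $|x-\eta^+|+|x-\eta^-|\ge2d-2s\sin\theta$, so $U^+U^-\le CE(1+s)e^{s/2}$. By \eqref{pt} and \eqref{A2},
\begin{equation}\label{dom}
|D_1Y|\le C\big(U^+U^-+U(d)W_j\big)V^2\le CEe^{-s}.
\end{equation}
Rotate so that $\e_i=(1,0)$, and let $k\to\infty$; then $d\to\infty$ and $\theta\to0$. Locally uniformly, $U^\pm(\xi_i+x)/U_j(d)\to e^{\pm x_2}$. By \eqref{pt} and elliptic estimates, along subsequences $u_j(\xi_i+\cdot)/U_j(d)$ converges locally uniformly to a function $w$ such that
$$-\Delta w+w+\Lambda U_i^2w=0\ \hbox{ in }\R^2,\qquad w-2\cosh x_2\in L^\infty(\R^2).$$
By the maximum principle there is at most one such $w$, so $w$ is even in $x_1$. Hence $D_1(\xi_i+\cdot)/E$ converges locally uniformly to a function that is even in $x_1$, while $Y(\xi_i+\cdot)$ is odd in $x_1$. Together with \eqref{dom}, this gives $\int D_1Y=o(E)$.

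\smallskip
\noindent$\bullet$ {\em The term $D_2$.} It suffices to estimate
$$I:=\int U_{j,\eta}^2\big(W_i-V+U(d)\big)|Y|\qquad\hbox{for }\eta=\eta^\pm .$$
Let $r:=|x-\eta|$. Let $\xi'\ne\xi_i$ be the other point of $X_i$ at distance $d$ from $\eta$. Then $W_i-V\le U_{i,\xi'}+Ce^{r-2.5d}$, and the last term contributes $O(e^{-2.5d})$. By convexity, $|x-\xi_i|+|x-\xi'|\ge2d-r/2$. Therefore
$$V\big(U_{i,\xi'}+U(d)\big)\le CE(1+r)e^r .$$
Finally, $|(x-\xi_i)\cdot\e_i|\le d\sin\theta+r$ and $s\ge d-r$, which give $|Y|\le C(\theta+r/d)V$. Thus
$$I\le CE\int\Big(\theta+\frac rd\Big)(1+r)e^{-r}dx+Ce^{-2.5d}=o(E).\qedhere$$
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main2}]
Lemma \ref{l31} is assumption (a) of Lemma \ref{crit}. Assumption (b) follows from Lemma \ref{l32} and Lemma \ref{exp}(i),(iii). So $F$ has a critical point with $\ell\ge\ell_0\asymp k^2$, and hence $\rho_i\ge ck^3$. The remaining assertions follow as at the end of Section \ref{s2}.
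\end{proof}

\begin{rem}\label{const}
In the plane, $\beta_*\le4(\mu_1+\mu_2)/\pi^2$. Indeed, let $M:=\int U^2$. The Nehari and Pohozaev identities give $\int|\nabla U|^2=M$ and $\int U^4=2M$. The sharp inequality $4\pi\int f^2\le(\int|\nabla f|)^2$ with $f=U^2$ then yields $M\ge2\pi$. Since $\int U=\int U^3$, the Cauchy--Schwarz inequality gives $\int U^3\ge M$. By \eqref{uu}, $\sqrt{8\pi}\,\fu\ge\int U^3\ge2\pi$, that is, $\fu^2\ge\pi/2$.
\end{rem}

\appendix
\section{Auxiliary estimates}\label{A}

Let $P_i:=\sum_{\xi\ne\xi'}U_{i,\xi}U_{i,\xi'}$, where the sum runs over ordered pairs of points of $X_i$.

\begin{lemma}
Assume \eqref{adm}, and let $b>0$. Then
\begin{gather}
W_i\le C\Big(1+\frac{\sigma_i}\ell\Big)U_i(\sigma_i),\qquad\sum_{\xi\in X_i}e^{-b|x-\xi|}\le C_b\Big(1+\frac{\sigma_i}\ell\Big)e^{-b\sigma_i},\label{A1}\\
W_1W_2\le CU_1(d),\label{A2}\\
\|P_i\|_\infty+\int V_i(W_i-V_i)+\frac1k\int P_i\le Ce^{-1.9\ell},\label{A3}\\
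0\le W_i^3-\sum_{\xi\in X_i}U_{i,\xi}^3\le2W_iP_i .\label{A4}
\end{gather}
\end{lemma}
\begin{proof}
A ball of radius $D$ contains at most $C(1+D/\ell)$ points of $X_i$, and $U_i(r+m)\le Ce^{-m}U_i(r)$. Summing over the shells $\sigma_i+m\le|x-\xi|<\sigma_i+m+1$ gives \eqref{A1}.

If $\sigma_1,\sigma_2\le3\ell$, then $W_1W_2\le CU_1(\sigma_1)U_1(\sigma_2)\le CU_1(\sigma_1+\sigma_2)\le CU_1(d)$. Otherwise $W_1W_2\le Ce^{-2\ell}$. This proves \eqref{A2}.

Let $\xi$ be a point of $X_i$ nearest to $x$, and let $\sigma'$ be the distance from $x$ to $X_i\setminus\{\xi\}$. Then $\sigma_i+\sigma'\ge2\ell_i\ge1.99\ell$, and
$$P_i\le2W_i(W_i-U_{i,\xi})\le Ce^{-0.99(\sigma_i+\sigma')}.$$
The integral bounds in \eqref{A3} follow by summing $\int U_{i,\xi}U_{i,\xi'}\le Ce^{-0.99|\xi-\xi'|}$.

Finally, $W_i^3-\sum_\xi U_{i,\xi}^3=\sum_\xi U_{i,\xi}(W_i-U_{i,\xi})(W_i+U_{i,\xi})$, which gives \eqref{A4}.
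\end{proof}

\section{Proof of Proposition \ref{lin}}\label{B}

We follow the usual scheme of barriers and blow-up (see \cite{dPWY,MPW,PV}). The large potential $\Lambda W_j^2$ causes no trouble, since it is non-negative and it is small near $X_i$.

After convolution with $\Gamma_i$, the problem becomes a compact perturbation of the identity in $\mathscr C\times\R$. By the Fredholm alternative we only need the a priori estimate. Suppose that it fails along a sequence of parameters satisfying \eqref{adm}, with
$$\ell\to\infty,\qquad\|\phi\|_{*,i}+|\fc|=1,\qquad\|f\|_{*,i}\to0 .$$
Move $\xi_i$ to the origin and rotate $\e_i$ to the first axis. Then $\Lambda W_j^2\to0$ locally uniformly. Along a subsequence, $\fc\to\fc_\infty$ and $\phi\to\phi_\infty$ locally uniformly, where
$$-\Delta\phi_\infty+a_i^2\phi_\infty-3\mu_iU_i^2\phi_\infty=-\fc_\infty\chi\,\partial_{x_1}U_i,\qquad|\phi_\infty|\le e^{|x|/2}.$$
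Moreover $\phi_\infty$ is even in $x_2,\dots,x_n$, and $\int\chi\phi_\infty\partial_{x_1}U_i=0$.

Testing with $\partial_{x_1}U_i$, which is $O(e^{-|x|})$, we get $\fc_\infty=0$. A solution of $\Delta\psi=a_i^2\psi$ which is $O(e^{|x|/2})$ vanishes, so $\phi_\infty=3\mu_i\Gamma_i*(U_i^2\phi_\infty)\in H^1(\R^n)$. By non-degeneracy, symmetry and orthogonality, $\phi_\infty=0$. By $G_k$-invariance, $\sup_{\{\sigma_i\le R\}}|\phi|\to0$ for every fixed $R$.

Fix $R\ge4$ such that $3\mu_iW_i^2\le1/4$ on $\{\sigma_i>R\}$. On this set the constant $e^{\ell/2}$ and the functions $e^{|x-\xi|/2}$, $\xi\in X_i$, satisfy $\Delta g\le g/2$. Their minimum is $\omega_i$, so $\mathcal L_i\omega_i\ge\omega_i/4$ there in the weak sense. The maximum principle gives
$$\|\phi\|_{*,i}\le4\|f\|_{*,i}+\sup_{\{\sigma_i\le R\}}|\phi|\to0 .$$
This contradicts $\|\phi\|_{*,i}+|\fc|=1$. \qed

\end{document}
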